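\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{shortrestatement}{Lemma~\ref{lem:short}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{A $39/22$-Approximation Algorithm for the Stacker Crane Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a metric space and a set of items, each with its own pickup point and delivery point, the stacker crane problem asks for a shortest tour on which a vehicle of capacity one moves every item to its destination. The problem contains the traveling salesman problem as a special case. The best known approximation factor is $9/5$, published by Frederickson, Hecht, and Kim in 1978. One of their two constructions matches the delivery points to the pickup points and joins the resulting cycles by a doubled spanning tree. The matching is chosen without regard to the tree, although each matching edge is traveled once and each tree edge twice. We use local search to make the matching take over part of the work of the tree. This gives a deterministic approximation algorithm with factor $39/22<1.773$.
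\end{abstract}

\section{Introduction}\label{sec:introduction}

In a routing problem with pickups and deliveries, a vehicle of limited capacity moves items between the points of a metric space. There are two basic models. If the items are identical, the algorithm decides where each item goes, and we obtain the $k$-delivery traveling salesman problem ($k$-delivery TSP). If every item has a prescribed destination, we obtain the dial-a-ride problem. This paper studies the second model with capacity one, which is known as the stacker crane problem.

\paragraph{Problem statement.}
We are given a finite set of points with nonnegative symmetric costs $c$ that satisfy the triangle inequality, together with $n$ \emph{requests}, indexed by $[n]=\{1,\ldots,n\}$. Request $i$ consists of a pickup point $s_i$ and a delivery point $t_i$. By making copies at distance zero, we may assume that these $2n$ points are distinct. The vehicle serves request $i$ by a \emph{loaded move} from $s_i$ to $t_i$. It carries one item at a time and may not unload an item on the way. The goal is a closed route of minimum cost that serves all requests. A depot can be modeled as a request of length zero.

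By the triangle inequality, a tour is described by a permutation $\pi$ of $[n]$ with a single cycle: after serving request $i$, the vehicle makes an \emph{empty move} from $t_i$ to $s_{\pi(i)}$. We fix an optimal tour $\pi^*$ and write
\[
A=\sum_{i=1}^n c(s_i,t_i),\qquad
D=\sum_{i=1}^n c(t_i,s_{\pi^*(i)}),\qquad
\OPT=A+D.
\]
The problem is sometimes stated with loaded moves that may cost more than $c(s_i,t_i)$. This adds the same nonnegative constant to every tour, so our guarantee also holds for that version.

\paragraph{Related work.}
When all requests have length zero, the problem is metric TSP and hence NP-hard. Requests of positive length add a second difficulty: the route must be connected, and it must also traverse each request in the prescribed direction.

Frederickson, Hecht, and Kim~\cite{FHK78} gave two algorithms. The first is intended for long requests. It computes a minimum-cost perfect matching from the delivery points to the pickup points, which forms cycles together with the requests, and it joins these cycles by a doubled spanning tree. Its cost is at most $A+3D$. The second is intended for short requests. It adapts the algorithm of Christofides~\cite{Christofides76} and has cost at most $2A+\frac32D$. The better of the two tours costs at most $\frac95\OPT$, and Zhao and Xiao~\cite{ZX26} still list this factor as the best known in 2026.

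For undirected problems, the factor $3/2$ has been improved slightly. It is now $3/2-10^{-34}$ for metric TSP~\cite{KKO21,GKL24}, and Li et al.~\cite{LLLXY26} obtained a factor below $3/2$ for the rural postman problem. Gains of this size have little effect on the analysis above. Even if the second bound were lowered to $2A+\alpha D$, the combined factor would be $(6-\alpha)/(4-\alpha)$, which reaches $39/22$ only at $\alpha=24/17\approx1.412$.

More is known on special networks. Atallah and Kosaraju~\cite{AK88} solved the stacker crane problem in polynomial time on paths and circles, and Chen, Shi, and Xu~\cite{CSX24} did so on every fixed topology. Frederickson and Guan~\cite{FG93} proved that it is NP-hard on trees and gave approximation algorithms for that case.

A related construction appears in the recent 4-approximation algorithm of He and Zhang~\cite{HZ26} for $k$-delivery TSP, which improves the factor 5 of Charikar, Khuller, and Raghavachari~\cite{CKR01}. They rearrange a matching and other edges into balanced cycles, in which the matching edges are traveled once, and pay for round trips on the connections between cycles. Their argument relies on a symmetry between the load and the spare capacity of the vehicle, whose roles are exchanged when a route is reversed. In particular, every tour contains two flows that each pay for a matching.

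In our setting, two analogous flows are the empty moves of $\pi^*$ and its reversed loaded moves. Each matches the delivery points to the pickup points, so a minimum-cost matching costs at most $\OPT/2$. This bound alone does not help, since the matching also costs at most $D$. However, the two flows together form a \emph{connected} graph. We show how to transfer part of this connectivity to the balanced cycles, which shortens the round trips between them.

\paragraph{Our results.}
We give a deterministic algorithm that runs in $O(n^5)$ time and finds a tour of cost at most $\frac32A+\frac{21}{10}D$. Together with the known algorithm for short requests, it gives the approximation factor $39/22$ for the stacker crane problem. As a consequence, the factor for clustered TSP with prescribed first and last vertices improves from $15/8$ to $63/34$.

\section{Algorithmic Framework}\label{sec:outline}
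\subsection{Overview of the Algorithm}\label{sec:overview}

We identify an arbitrary permutation $\pi$ of $[n]$ with the perfect matching that joins each $t_i$ to $s_{\pi(i)}$. Its cost is
\[
M(\pi)=\sum_{i=1}^n c(t_i,s_{\pi(i)}).
\]
The loaded moves and the matching edges form disjoint directed cycles, one for each cycle of $\pi$. Each of them delivers every item that it picks up, and following~\cite{HZ26} we call them \emph{balanced cycles}. Let $T(\pi)$ be the minimum cost of a set of edges that connects the balanced cycles. The algorithm has three steps.

\paragraph{Step 1. Match the delivery points to the pickup points.}
We compute a matching $\pi_0$ of minimum cost. Since $\pi^*$ is a matching, $M(\pi_0)\leq D$.

\paragraph{Step 2. Reorganize the balanced cycles by exchanges.}
Starting from $\pi_0$, we repeatedly exchange matching edges so as to decrease the potential
\[
\Phi(\pi)=M(\pi)+\lambda T(\pi),\qquad \lambda=\frac85.
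\]
An exchange may involve any number of edges, and we do not try to find the best one. Our search either finds an improving exchange or certifies the inequality needed in the analysis. In the latter case, the step ends.

\paragraph{Step 3. Join the cycles and compare two tours.}
We connect the final balanced cycles by round trips, which gives a tour of cost at most $A+M(\pi)+2T(\pi)$. We also run the algorithm of~\cite{FHK78} for short requests, and we return the cheaper tour.

\medskip
Steps 1 and 3 by themselves are the algorithm of~\cite{FHK78}. Step 2 is a non-oblivious local search in the sense of Khanna et al.~\cite{KMSV98}, since $T(\pi)$ has coefficient $8/5$ in the potential and coefficient $2$ in the tour. Valuing new edges by the spanning tree cost that they save goes back to Zelikovsky's work on Steiner trees~\cite{Zelikovsky93}. Charging each removed edge for its share of this saving is similar to the local search of Traub and Zenklusen~\cite{TZ22}. Our new ingredients are the search procedure in Section~\ref{sec:search} and its application to the two flows in Section~\ref{sec:analysis}.

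\subsection{Connection Costs and Clusters}\label{sec:framework}

For requests $i$ and $j$, let $\delta(i,j)$ be the minimum distance between a point of $\{s_i,t_i\}$ and a point of $\{s_j,t_j\}$. The function $\delta$ need not satisfy the triangle inequality. For a multiset $F$ of pairs of requests, let $T(F)$ be the minimum $\delta$-cost of a set of pairs that, together with $F$, forms a connected graph on $[n]$.

For $x\geq0$, let $G_x(F)$ be the graph on $[n]$ whose edges are the pairs in $F$ and all pairs of $\delta$-cost at most $x$. Let $k_x(F)$ be its number of components. When Kruskal's algorithm completes $F$ to a connected graph, it selects exactly $k_x(F)-1$ pairs of cost greater than $x$. Hence
\begin{equation}\label{eq:integral}
T(F)=\int_0^\infty\bigl(k_x(F)-1\bigr)\,dx.
\end{equation}
If $F\subseteq F'$ and a pair $e$ joins two components of $G_x(F')$, then it also joins two components of $G_x(F)$. Thus \eqref{eq:integral} gives
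\begin{equation}\label{eq:diminishing}
0\leq T(F')-T(F'\cup\{e\})\leq T(F)-T(F\cup\{e\}).
\end{equation}

For a matching $\pi$, let $e_i=\{i,\pi(i)\}$, which is a loop if $\pi(i)=i$, and let $P=\{e_1,\ldots,e_n\}$ be the multiset of these pairs. Then $T(\pi)=T(P)$. We call the components of $G_x(P)$ the \emph{clusters at level $x$}.

Finally, let $T_0=T(\emptyset)$. The empty moves of the optimal tour still connect all requests after the most expensive one is deleted. Therefore, for every matching $\pi$,
\begin{equation}\label{eq:tree-bound}
T(\pi)\leq T_0\leq\Bigl(1-\frac1n\Bigr)D.
\end{equation}
If $T_0=0$, we skip Step 2, and Step 3 returns a tour of cost at most $A+M(\pi_0)\leq\OPT$. From now on we assume $T_0>0$, and in particular $n\geq2$.

\section{Evaluating and Finding Exchanges}\label{sec:exchanges}
\subsection{Evaluating an Exchange}\label{sec:evaluation}

Fix the current matching $\pi$. An \emph{exchange} is a cyclic sequence $Z=(i_1,\ldots,i_p)$ of $p\geq2$ distinct requests. We regard it as a directed cycle with arcs $(i_l,i_{l+1})$, where $i_{p+1}=i_1$, and write $|Z|=p$. Applying $Z$ gives the matching $\pi_Z$ with
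\[
\pi_Z(i_l)=\pi(i_{l+1})\quad(1\leq l\leq p),\qquad
\pi_Z(i)=\pi(i)\quad(i\notin Z).
\]
Thus an arc $(i,j)$ means that $t_i$ takes over the pickup point currently matched to $t_j$.

Removing a matching edge may increase the connection cost. To account for this, we give each $e_i$ the \emph{share}
\[
d_i=T(\{e_1,\ldots,e_{i-1}\})-T(\{e_1,\ldots,e_i\})\geq0
\]
and the \emph{net cost} $w_i=c(t_i,s_{\pi(i)})-\lambda d_i$. The shares sum to $T_0-T(\pi)$, so
\begin{equation}\label{eq:net-cost}
\sum_{i=1}^n w_i=M(\pi)+\lambda T(\pi)-\lambda T_0.
\end{equation}
Let $\eta=T_0/n^2$. For $i,j\in[n]$, we define the cost of the arc $(i,j)$ as
\begin{equation}\label{eq:arc-cost}
r(i,j)=c(t_i,s_{\pi(j)})-w_j+\eta.
\end{equation}
The term $\eta$ serves only to bound the number of exchanges. Arc costs may be negative, but every loop has cost $r(i,i)=\lambda d_i+\eta\geq0$. For a directed cycle or walk $Q$, we write $r(Q)$ for the total cost of its arcs, counted with multiplicity.

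The new matching edges may decrease the connection cost. Let $q_x(Z)$ be the number of clusters at level $x$ that contain a request of $Z$. The \emph{gain} of $Z$ is
\[
g(Z)=\int_0^\infty\bigl(q_x(Z)-1\bigr)\,dx.
\]
We call $Z$ \emph{improving} if $r(Z)<\lambda g(Z)$.

\begin{lemma}[Effect of an exchange]\label{lem:exchange}
Every exchange $Z$ satisfies
\[
\Phi(\pi_Z)\leq\Phi(\pi)+r(Z)-\lambda g(Z)-|Z|\eta.
\]
In particular, an improving exchange decreases the potential by more than $2\eta$.
\end{lemma}

\begin{proof}
Write $d(Z)=\sum_{j\in Z}d_j$. Every request of $Z$ is the head of exactly one arc of $Z$, so \eqref{eq:arc-cost} gives
\begin{equation}\label{eq:matching-change}
M(\pi_Z)-M(\pi)=r(Z)-\lambda d(Z)-|Z|\eta.
\end{equation}

Let $R=\{e_j:j\in Z\}$, and let $N$ consist of the pairs $\{i,\pi(j)\}$ for the arcs $(i,j)$ of $Z$. The pairs of $\pi_Z$ are $(P\setminus R)\cup N$. At every level, $j$ and $\pi(j)$ lie in the same cluster. Adding $N$ to $G_x(P)$ therefore merges the $q_x(Z)$ clusters that meet $Z$ into one component and leaves the other clusters unchanged. By \eqref{eq:integral},
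\[
T(P\cup N)=T(\pi)-g(Z).
\]

Now start from $(P\setminus R)\cup N$ and put back the pairs of $R$ in increasing order of index. When $e_j$ is put back, all of $e_1,\ldots,e_{j-1}$ are present. By \eqref{eq:diminishing}, this step decreases the connection cost by at most $d_j$. Hence
\[
T(\pi_Z)\leq T(P\cup N)+d(Z)=T(\pi)-g(Z)+d(Z).
\]
Multiplying this inequality by $\lambda$ and adding \eqref{eq:matching-change} proves the lemma.
\end{proof}

\subsection{Finding an Exchange}\label{sec:search}

The gain is not a sum over arcs, because a cluster counts only once however often $Z$ visits it. An ordinary search for a negative cycle is therefore not sufficient. Nevertheless, we can find an improving exchange whenever some closed walk through \emph{all} requests is cheap enough. In this subsection, walks may repeat requests and arcs but contain no loops. A walk consisting of a single request has cost zero.

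\begin{lemma}[Exchange search]\label{lem:search}
There is a polynomial-time procedure that either returns an improving exchange or correctly reports that every closed walk $Q$ visiting all requests satisfies
\[
r(Q)\geq\frac\lambda2\,T(\pi).
\]
\end{lemma}

\begin{proof}
Let $\kappa=\lambda/2$. We order the requests and then eliminate them one at a time, performing a test at each step. If all tests succeed, we obtain the lower bound. If one fails, we undo the eliminations and obtain an exchange.

\medskip\noindent\emph{Ordering the requests.}
Run Kruskal's algorithm on $[n]$ with costs $\delta$, after first scanning the pairs of $P$ at cost zero. Each component keeps one of its requests as its representative. When two components are merged by a pair of cost $\tau$, one of their two representatives is \emph{retired at time $\tau$}, and the other represents the union.

Let $v_1$ be the request that is never retired, and let $v_2,\ldots,v_n$ be the others in reverse order of retirement. Let $\tau_j$ be the time at which $v_j$ is retired, and put $\tau_{n+1}=0$ and $V_j=\{v_1,\ldots,v_j\}$. Then
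\[
\tau_2\geq\cdots\geq\tau_n\geq\tau_{n+1}=0,\qquad
\sum_{j=2}^n\tau_j=T(\pi).
\]
Just before $v_j$ is retired, the requests in $V_j$ represent distinct components. If $0\leq x<\tau_j$, all edges of $G_x(P)$ have been scanned by then. Consequently,
\begin{equation}\label{eq:separated}
\text{the requests of $V_j$ lie in distinct clusters at every level $x<\tau_j$.}
\end{equation}

\medskip\noindent\emph{Eliminating the requests.}
We define costs $r_j$ on the arcs between distinct requests of $V_j$. Let $r_n=r$. For $j=n,n-1,\ldots,2$ and distinct $u,u'\in V_{j-1}$, let
\begin{equation}\label{eq:recurrence}
r_{j-1}(u,u')=\min\bigl\{\,r_j(u,u'),\ \ r_j(u,v_j)+r_j(v_j,u')-\kappa\tau_j\,\bigr\}.
\end{equation}
This is the Floyd--Warshall recurrence~\cite{Floyd62} with a reward of $\kappa\tau_j$ for passing through $v_j$. We test whether
\begin{equation}\label{eq:test}
r_j(u,v_j)+r_j(v_j,u)\geq\kappa\tau_j
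\qquad\text{for all $2\leq j\leq n$ and $u\in V_{j-1}$.}
\end{equation}

\medskip\noindent\emph{Case 1: all inequalities in \eqref{eq:test} hold.}
Let $j\geq2$, and let $Q_j$ be a closed walk on $V_j$ that visits all of $V_j$, written so that it starts and ends at $v_1$. Every occurrence of $v_j$ is the middle of a subwalk $u,v_j,u'$ with $u,u'\in V_{j-1}$, and no two of these subwalks overlap in an arc. Replace each of them by the arc $(u,u')$ if $u\neq u'$, and by the single request $u$ if $u=u'$. The result is a closed walk $Q_{j-1}$ on $V_{j-1}$ that visits all of $V_{j-1}$.

Measure $Q_j$ by $r_j$ and $Q_{j-1}$ by $r_{j-1}$. Each replacement lowers the cost by at least $\kappa\tau_j$, by \eqref{eq:recurrence} if $u\neq u'$ and by \eqref{eq:test} if $u=u'$. The costs of the other arcs do not increase. Since there is at least one replacement and $\tau_j\geq0$,
\[
r_j(Q_j)\geq r_{j-1}(Q_{j-1})+\kappa\tau_j.
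\]
Starting with $Q_n=Q$, we end with the walk $Q_1$ consisting of $v_1$ alone. Summing over $j$ gives $r(Q)\geq\kappa T(\pi)$, as required.

\medskip\noindent\emph{Case 2: some inequality in \eqref{eq:test} fails.}
For an exchange $Z$ and $\theta\geq0$, define
\[
H_\theta(Z)=\kappa\theta|Z|+\lambda\int_\theta^\infty\bigl(q_x(Z)-1\bigr)\,dx.
\]
Note that $H_0(Z)=\lambda g(Z)$. If $Z$ is contained in $V_j$, then \eqref{eq:separated} gives $q_x(Z)=|Z|$ for $x<\tau_j$. Since $\lambda=2\kappa$ and $|Z|\geq2$, it follows that
\begin{equation}\label{eq:monotone}
H_{\tau_{j+1}}(Z)-H_{\tau_j}(Z)
=\kappa(\tau_j-\tau_{j+1})(|Z|-2)\geq0.
\end{equation}

Call an exchange $Z$ \emph{good at stage $j$} if it is contained in $V_j$ and $r_j(Z)<H_{\tau_j}(Z)$. If \eqref{eq:test} fails for $j$ and $u$, then $Z=(u,v_j)$ is good at stage $j$, because $r_j(Z)<\kappa\tau_j\leq H_{\tau_j}(Z)$. An exchange that is good at stage $n$ is improving, by \eqref{eq:monotone} and $\tau_{n+1}=0$. It therefore suffices to turn an exchange $Z$ that is good at a stage $j<n$ into one that is good at stage $j+1$.

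Write $v=v_{j+1}$ and $\theta=\tau_{j+1}$. By \eqref{eq:monotone}, we have $r_j(Z)<H_\theta(Z)$. Let $m$ be the number of arcs $(u,u')$ of $Z$ with $r_j(u,u')<r_{j+1}(u,u')$. If $m=0$, then $r_{j+1}(Z)=r_j(Z)$, so $Z$ itself is good at stage $j+1$.

Otherwise, replace each of these $m$ arcs by the path $u,v,u'$, and cut the resulting closed walk at its $m$ visits to $v$. This gives exchanges $Z_1,\ldots,Z_m$ contained in $V_{j+1}$. Each consists of $v$ and a nonempty stretch of $Z$, and these stretches partition the requests of $Z$. On every replaced arc, the minimum in \eqref{eq:recurrence} is attained by the second term. Hence
\[
\sum_{l=1}^m r_{j+1}(Z_l)=r_j(Z)+m\kappa\theta,\qquad
\sum_{l=1}^m|Z_l|=|Z|+m.
\]
At any level $x$, the number $q_x(Z_l)-1$ counts the clusters that meet $Z_l$ and do not contain $v$. At least $q_x(Z)-1$ clusters meet $Z$ and do not contain $v$, and each of them meets some $Z_l$. Thus
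\[
\sum_{l=1}^m\bigl(q_x(Z_l)-1\bigr)\geq q_x(Z)-1.
\]
Combining these three relations, we obtain
\[
\sum_{l=1}^m H_\theta(Z_l)
\geq H_\theta(Z)+m\kappa\theta
>r_j(Z)+m\kappa\theta
=\sum_{l=1}^m r_{j+1}(Z_l).
\]
So some $Z_l$ is good at stage $j+1$. We find it by evaluating all $m$ exchanges, and we discard the others. After fewer than $n$ such steps we have an improving exchange.
\end{proof}

Step 2 can now be stated precisely. For the current matching, we compute the shares and the arc costs, and we run the procedure of Lemma~\ref{lem:search}. If it returns an exchange, we apply the exchange and repeat. Otherwise, we stop.

\section{Turning the Cycles into a Tour}\label{sec:assembly}

Step 3 uses the two constructions of Frederickson, Hecht, and Kim~\cite{FHK78}. The first works for an arbitrary matching, so it applies to the matching produced by Step 2.

\begin{lemma}[Joining the balanced cycles]\label{lem:assembly}
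Given a matching $\pi$, one can construct in $O(n^2)$ time a tour whose empty moves cost at most $M(\pi)+2T(\pi)$.
\end{lemma}

\begin{proof}
Compute a set of pairs of $\delta$-cost $T(\pi)$ that, together with $P$, connects all requests. For each pair, take two points attaining its cost and join them by two opposite arcs. Add the arcs $(s_i,t_i)$ and $(t_i,s_{\pi(i)})$ for all $i$. The resulting directed multigraph is connected, and every point has equal indegree and outdegree, so it has an Euler tour. The vehicle follows this tour, carries item $i$ on the arc $(s_i,t_i)$, and travels empty on all other arcs. Shortcutting each empty stretch does not increase the cost.
\end{proof}

The second construction does not use the matching. For completeness, its proof is given in Appendix~\ref{app:proofs}.

\begin{lemma}[Short requests~\cite{FHK78}]\label{lem:short}
One can construct in $O(n^3)$ time a tour whose empty moves cost at most $A+\frac32D$.
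\end{lemma}

\section{Analysis}\label{sec:analysis}

We compare the final matching with both flows of the optimal tour at once. Separately, each comparison gives only a collection of disjoint exchanges. Together they give one closed walk through all requests, to which Lemma~\ref{lem:search} applies.

\begin{lemma}[Matching and connection cost bound]\label{lem:final-matching}
The matching $\pi$ at the end of Step 2 satisfies
\[
M(\pi)+2T(\pi)\leq\frac12A+\frac{21}{10}D.
\]
\end{lemma}

\begin{proof}
Define two permutations of $[n]$ by
\[
a(i)=\pi^{-1}(\pi^*(i)),\qquad b(i)=\pi^{-1}(i).
\]
The arc $(i,a(i))$ matches $t_i$ to $s_{\pi^*(i)}$ and corresponds to an empty move of the optimal tour. The arc $(i,b(i))$ matches $t_i$ to $s_i$ and corresponds to a reversed loaded move. By \eqref{eq:arc-cost} and the symmetry of $c$,
\[
\sum_{i=1}^n r(i,a(i))=D-\sum_{j=1}^n w_j+n\eta,\qquad
\sum_{i=1}^n r(i,b(i))=A-\sum_{j=1}^n w_j+n\eta.
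\]

Consider the directed multigraph on $[n]$ formed by these $2n$ arcs. Every request has indegree two and outdegree two. Moreover, $a(i)=b(\pi^*(i))$, so $i$ and $\pi^*(i)$ have arcs to a common request and lie in the same weakly connected component. Since $\pi^*$ has a single cycle, the multigraph is connected.

Deleting the loops preserves connectivity and the equality of indegrees and outdegrees. It does not increase the total cost, because loops have nonnegative cost. An Euler tour of the remaining graph is a closed walk $Q$ that visits all requests. Since Step 2 has stopped, Lemma~\ref{lem:search} gives
\[
\frac\lambda2\,T(\pi)\leq r(Q)\leq A+D-2\sum_{j=1}^n w_j+2n\eta.
\]
Substituting \eqref{eq:net-cost} and dividing by two, we obtain
\begin{equation}\label{eq:main}
M(\pi)+\frac{5\lambda}{4}\,T(\pi)\leq\frac{A+D}{2}+\lambda T_0+n\eta.
\end{equation}
The choice $\lambda=8/5$ makes the coefficient of $T(\pi)$ equal to $2$. By $\eta=T_0/n^2$, $\lambda\geq1$, and \eqref{eq:tree-bound},
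\[
\lambda T_0+n\eta\leq\lambda\Bigl(1+\frac1n\Bigr)T_0\leq\lambda D.
\]
The right-hand side of \eqref{eq:main} is therefore at most $\frac12(A+D)+\frac85D=\frac12A+\frac{21}{10}D$.
\end{proof}

Let $L$ be the cost of the empty moves in the tour returned by the algorithm. Lemmas~\ref{lem:assembly}, \ref{lem:short}, and~\ref{lem:final-matching} give
\begin{equation}\label{eq:empty-bound}
L\leq\min\Bigl\{\frac12A+\frac{21}{10}D,\ \ A+\frac32D\Bigr\}.
\end{equation}
This bound also holds when $T_0=0$, since then $L\leq D$.

\begin{theorem}[$39/22$-approximation guarantee]\label{thm:main}
For the stacker crane problem, the algorithm constructs in deterministic polynomial time a tour of cost at most $\frac{39}{22}\OPT$.
\end{theorem}

\begin{proof}
The returned tour costs $A+L$. Averaging the two bounds in \eqref{eq:empty-bound} with weights $5/11$ and $6/11$ yields
\[
A+L
\leq\frac5{11}\Bigl(\frac32A+\frac{21}{10}D\Bigr)
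+\frac6{11}\Bigl(2A+\frac32D\Bigr)
=\frac{39}{22}(A+D).
\]

To bound the number of exchanges, note that the initial potential is at most $M(\pi_0)+\lambda T_0$. The potential never falls below $M(\pi_0)$, because $\pi_0$ is a matching of minimum cost. By Lemma~\ref{lem:exchange}, each exchange decreases it by more than $2T_0/n^2$. Hence Step 2 applies at most $\frac45n^2$ exchanges, each found in polynomial time.
\end{proof}

More precisely, one iteration of Step 2 takes $O(n^3)$ time, as do Steps 1 and 3. The total running time is therefore $O(n^5)$, independently of the magnitudes of the distances. Appendix~\ref{app:implementation} gives the details and bounds the sizes of the numbers involved.

\paragraph{Clustered TSP}
In clustered TSP with prescribed first and last vertices, the points of a metric space are partitioned into groups $U_1,\ldots,U_n$. We seek a shortest Hamiltonian cycle that visits each group $U_i$ consecutively, starting at a given point $s_i\in U_i$ and ending at a given point $t_i\in U_i$. These two points are distinct unless $|U_i|=1$. Guttmann-Beck et al.~\cite{GHKR00} obtained the factor $21/11$ by combining paths within the groups with a stacker crane tour between them, and Kawasaki and Takazawa~\cite{KT20} improved it to $15/8$. We insert \eqref{eq:empty-bound} into the same scheme.

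\begin{theorem}[Clustered TSP guarantee]\label{thm:clustered}
Clustered TSP with prescribed first and last vertices has a deterministic polynomial-time $63/34$-approximation algorithm.
\end{theorem}

\begin{proof}
Let $W_i$ be the minimum cost of a Hamiltonian path of $U_i$ from $s_i$ to $t_i$, and let $W=\sum_iW_i$. Define $A$ and $D$ for the stacker crane instance with requests $(s_i,t_i)$. The paths within the groups and the order of the groups can be chosen independently, so the optimum is $W+D$.

For each group we compute two paths. The algorithm of Zenklusen~\cite{Zenklusen19} finds in polynomial time a Hamiltonian path from $s_i$ to $t_i$ of cost at most $\frac32W_i$. For the second path, take a minimum spanning tree of $U_i$, double the edges outside its path from $s_i$ to $t_i$, and shortcut an Euler trail. This path costs at most $2W_i-c(s_i,t_i)$. Choosing the cheaper path in every group gives a total cost of at most $\min\{2W-A,\frac32W\}$.

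We link these paths by the empty moves of our stacker crane tour. By \eqref{eq:empty-bound}, the result costs at most
\[
\frac{12}{17}(2W-A)+\frac5{17}\cdot\frac32W
+\frac{10}{17}\Bigl(\frac12A+\frac{21}{10}D\Bigr)
+\frac7{17}\Bigl(A+\frac32D\Bigr)
=\frac{63}{34}(W+D).\qedhere
\]
\end{proof}

\section{Conclusions}

We inserted a local search between the matching step and the spanning tree step of the algorithm in~\cite{FHK78}, which lowers the approximation factor for the stacker crane problem from $9/5$ to $39/22$. We do not know whether the analysis is tight, or whether the factor $3/2$ can be reached. It is also natural to ask whether the coefficient $\lambda/2$ in Lemma~\ref{lem:search} can be increased, since any increase would improve the final factor.

\section*{AI Usage Statement}
The results, proofs, and text of this paper were produced by an AI system (Claude, by Anthropic). They have not been checked by a human referee or by a proof assistant.

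\appendix
\section{Omitted Proofs}\label{app:proofs}
\subsection{Proof of Lemma~\ref{lem:short}}

The following construction is due to Frederickson, Hecht, and Kim~\cite{FHK78}.

\begin{shortrestatement}[Short requests, restated]
One can construct in $O(n^3)$ time a tour whose empty moves cost at most $A+\frac32D$.
\end{shortrestatement}

\begin{proof}
Let $S$ be a minimum spanning tree on $[n]$ with respect to $\delta$. Its cost is $T_0\leq D$. Let $X$ be the set of requests of odd degree in $S$. An \emph{$X$-join} is a set of pairs in which exactly the requests of $X$ have odd degree. A minimum-cost $X$-join $J$ can be computed in $O(n^3)$ time by shortest paths and weighted matching~\cite{EJ73}.

The optimal tour defines a cycle through all requests of $\delta$-cost at most $D$. The requests of $X$ cut this cycle into an even number of paths, and taking alternate paths splits it into two $X$-joins. Hence $J$ costs at most $D/2$.

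Replace every pair in the multiset union of $S$ and $J$ by an edge between two points attaining its cost. This gives a multigraph on the $2n$ points of cost at most $\frac32D$. For each request $i$, the degrees of $s_i$ and $t_i$ have an even sum. Call the request \emph{odd} if both degrees are odd, and \emph{even} otherwise. Let $A_1$ be the total length of the odd requests.

Add an edge $s_it_i$ for every odd request. All degrees are now even, so the edges can be oriented with equal indegree and outdegree at every point. Reversing all edges preserves this property. We may therefore assume that the added edges oriented from $t_i$ to $s_i$ have total length at most $A_1/2$. For each such edge, add two arcs $(s_i,t_i)$, and change nothing else about the orientation: the resulting three arcs between $s_i$ and $t_i$ must have the same net effect as the single arc $(t_i,s_i)$, so we orient one of the two new arcs from $s_i$ to $t_i$ and reverse the other. For each even request, likewise add the two opposite arcs $(s_i,t_i)$ and $(t_i,s_i)$.

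Only pairs of opposite arcs have been added to the orientation, so every point still has equal indegree and outdegree. The graph contains an arc $(s_i,t_i)$ for every request, and it is connected because $S$ connects the requests. Its cost is at most
\[
\frac32D+A_1+2\cdot\frac{A_1}{2}+2(A-A_1)=2A+\frac32D.
\]
The vehicle follows an Euler tour and serves each request on its arc $(s_i,t_i)$. The loaded moves cost $A$, so after shortcutting the empty moves cost at most $A+\frac32D$.
\end{proof}

\section{Implementation Details}\label{app:implementation}

We assume that the input is the distance matrix of the $2n$ points, and we first count arithmetic operations and comparisons. The matrix $\delta$ is computed once in $O(n^2)$ time. Step 1 is an assignment problem and takes $O(n^3)$ time.

In each iteration of Step 2, the shares are obtained from $n+1$ minimum spanning tree computations, each taking $O(n^2)$ time. One run of Kruskal's algorithm gives the order $v_1,\ldots,v_n$ and the times $\tau_j$. The clusters change only at these times, so we store the cluster of every request at each of at most $n$ levels. Computing and storing all matrices $r_j$, and testing \eqref{eq:test}, takes $O(n^3)$ time and space.

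In one stage of Case 2 of Lemma~\ref{lem:search}, the exchanges $Z_1,\ldots,Z_m$ have total size at most $2n$. Each integral in $H_\theta(Z_l)$ is a sum over at most $n$ levels, so all these values can be computed in $O(n^2)$ time. There are fewer than $n$ stages. Thus an iteration takes $O(n^3)$ time in total.

For rational input, multiply all distances by $5n^2$ times a common denominator. Then $\eta$, the arc costs, the rewards $\kappa\tau_j$, and all values of $H_\theta$ used by the algorithm are integers. One application of \eqref{eq:recurrence} at most doubles the largest absolute value of an arc cost and adds $\kappa\tau_j$. The entries of the matrices $r_j$ therefore have only $O(n)$ more bits than the scaled distances. All these numbers are recomputed from the current matching in each iteration, so their sizes do not accumulate. The algorithm is thus also polynomial in the binary model.

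\end{document}
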